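\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\title{Recovering Hidden Consumer Types with Revealed Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The co-typing kernel of \citet{seror} is known to recover most consumers' types under two assumptions on the kernel itself: an oracle approximation and a contrast-rank condition. We remove both. With two goods, spectral clustering on the kernel of the sequential partition rule recovers any types that GARP can distinguish, even from one observation per consumer per draw. The error rate is exponentially small in the lesser of the panel length and the number of draws, which is optimal. Logarithmic sample sizes therefore classify every consumer correctly. With any number of goods, the same holds under the weak axiom, and under GARP for the Houtman--Maks rule with a large fixed subsample. A counterexample shows that, with many goods, the sequential GARP kernel can lose all separation at every subsample size. For regular two-good designs, the contrast-rank condition for $K$ types is automatic from $\lfloor\log_2K\rfloor$ observations per draw, and this threshold is sharp.
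\end{abstract}

\section{Introduction}

Grouping consumers whose choices are jointly rationalisable is informative about heterogeneity only if the groups track preferences. \citet{seror} repeatedly subsamples a panel, splits the population into GARP-consistent blocks, and averages the results into a similarity matrix $G$. His Theorem~4 shows that spectral clustering on $G$ misclassifies a vanishing fraction of consumers, provided that $G$ approaches a type-level matrix and that this matrix is positive definite on contrasts. Both hypotheses concern the output of the algorithm. He points out that the theorem is therefore not an identification result in terms of preferences and budgets.

We prove such a result. First, the approximation hypothesis is unnecessary: for any rule that ignores consumers' labels, $G$ is close to a type-level matrix. Second, that matrix separates the types. For the sequential rule, the reason is that a run of same-type consumers occasionally opens the first block. When inconsistency is a property of pairs, such a block goes on to collect almost all of that type, however many other consumers arrive. These two facts yield exact recovery of all $n$ consumers from order $\log n$ observations per consumer and order $\log n$ draws (Theorem~\ref{thm:main}). The contrast-rank condition can fail in this setting, and recovery survives its failure once eigenvectors are weighted by their eigenvalues. Theorem~\ref{thm:rank} determines when it holds.

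It is natural to expect the same conclusion for the sequential rule under GARP with any number of goods. We prove it for discrete budget distributions, and for continuous ones under a tail condition. Separation does not hold unconditionally, however. Theorem~\ref{thm:counter} constructs two concave utilities that violate even the weak axiom against each other, yet whose sequential GARP kernel tends to a constant along a sequence of population sizes.

The paper belongs to the literature on partitioning consumers by revealed preference \citep{crawford}, and the closest result is that of \citet{seror}. Work on recovering a preference from its own choice data \citep{mascolell,cel} asks a different question, since our concern is whether the information survives partitioning and averaging. We borrow several tools. The edge count in Lemma~\ref{lem:retain} is closely related to the analysis of random greedy independent sets in \citet{veldt}. The logarithmic threshold uses a halving argument familiar from teaching dimension \citep{doliwa}; compare \citet{chen} for mixtures of subcubes, and \citet{vs} for general mixtures, where the number of observations required is linear in $K$. The clustering step follows the approach of \citet{lei}. The counterexample incorporates the classical crown graph, on which greedy colouring uses many colours \citep{johnson}.

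\section{Set-up and Definitions}

There are $M\ge2$ goods, and income is normalised to one. Price vectors have distribution $P$ on $\R^M_{++}$. Each of $K\ge2$ types has a locally nonsatiated utility and a measurable demand $x_k(p)$ that maximises it subject to $p\cdot q\le1$. Let $\nu_k$ be the law of the observation $(p,x_k(p))$.

Agent $i\in\{1,\dots,n\}$ has type $\tau(i)$. The set $I_k$ of type-$k$ agents has size $n_k\ge wn$, where $w>0$ is fixed. Agent $i$'s panel consists of $N_i\ge m$ independent observations from $\nu_{\tau(i)}$. Panels are independent, and $D$ denotes their collection. The type map is fixed unless stated otherwise; independently drawn types are covered by conditioning.

\subsection*{Revealed Preference Conditions}

Draw an arc from $(p,q)$ to $(p',q')$ if $p\cdot q'\le1$, and call it strict if $p\cdot q'<1$. GARP forbids cycles that contain a strict arc. The weak axiom, WGARP, forbids only such cycles of length two, which we call \emph{conflicts}. For $M=2$, a finite dataset satisfies GARP if and only if it satisfies WGARP \citep{banerjee}. We fix one of these axioms as the \emph{criterion} and call data that satisfy it \emph{consistent}. Data from one type are always consistent.

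\begin{definition}
Types $k$ and $\ell$ are \emph{distinguishable} if, for some $r$, a pooled sample of $r$ independent observations from each is inconsistent with positive probability. The design is \emph{regular} if every $x_k$ is continuous and $P$-almost every price is interior to the support of $P$.
\end{definition}

Write $\kappa_k(o)$ for the probability that an observation $o$ conflicts with a draw from $\nu_k$.

\begin{lemma}\label{lem:regular}
In a regular design, $\kappa_k(p,q)>0$ whenever $p$ is interior to the support, $p\cdot q=1$ and $q\ne x_k(p)$. Hence, under either criterion, $k$ and $\ell$ are distinguishable if and only if $P(x_k\ne x_\ell)>0$.
\end{lemma}

\begin{proof}
The vectors $q$ and $x_k(p)$ are linearly independent, so some $v$ has $v\cdot q<0<v\cdot x_k(p)$. For small $\varepsilon>0$, the price $p'=p+\varepsilon v$ lies in the support and satisfies
\[
p'\cdot q<1,\qquad p\cdot x_k(p')=1-\varepsilon v\cdot x_k(p')<1.
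\]
The inequalities $p'\cdot q<1$ and $p\cdot x_k(p')<1$ persist near $p'$, so $\kappa_k(p,q)>0$. Conversely, if $x_k=x_\ell$ almost surely, then $\nu_k=\nu_\ell$.
\end{proof}

\section{Monte Carlo Subsampling}

\subsection{Construction}

We use the construction of \citet{seror}. In each of $T$ independent draws, every agent contributes a \emph{packet} of $N$ observations sampled with replacement from her panel. A rule then partitions the agents into blocks whose pooled packets are consistent.

The \emph{sequential rule} takes agents in uniformly random order and puts each into the first block that can accept her, opening a new block if necessary. The \emph{Houtman--Maks rule} repeatedly removes a largest consistent set, with ties broken by a uniformly random priority order. Both rules are \emph{anonymous}: relabelling the agents relabels the distribution of the partition.

Let $G_{ij}$ be the fraction of draws in which $i$ and $j$ share a block, and let $\pi_{ij}=\E[G_{ij}\mid D]$. For a set of agents $B$, put $f(B)=(|B\cap I_k|/n_k)_{k\le K}$. The type-level kernel is
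\begin{equation}\label{eq:Sigma}
\Sigma=\E\Bigl[\sum_{B}f(B)f(B)^\top\Bigm|D\Bigr],
\end{equation}
where $B$ ranges over the blocks of one draw. Thus $\Sigma_{k\ell}$ is the average of $\pi_{ij}$ over $I_k\times I_\ell$. Both $\Sigma$ and $G$ are averages of Gram matrices, so both are positive semi-definite.

\subsection{Approximation by a type-level kernel}

\begin{proposition}\label{prop:approx}
Let the rule be anonymous. Put $b=2N^2/m+1/(wn)$ and $\sigma^2=4N^2/m+1/(4T)$. For all $i\ne j$ and $x>0$,
\[
\Pr\bigl(|G_{ij}-\Sigma_{\tau(i)\tau(j)}|>b+x\bigr)\le2\exp\bigl(-x^2/(2\sigma^2)\bigr).
\]
\end{proposition}

\begin{proof}
Take $i'\ne j'$ with $\tau(i')=\tau(i)$ and $\tau(j')=\tau(j)$, and condition on the panels outside $A=\{i,j,i',j'\}$. Given the packets of $A$, let $g\in[-1,1]$ be the probability that $i,j$ share a block minus the probability that $i',j'$ do. Then $\pi_{ij}-\pi_{i'j'}$ is the average of $g$ over the choices of sampled indices in $A$.

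Some type-preserving permutation of $A$ takes $(i,j)$ to $(i',j')$. By anonymity, $g$ therefore has mean zero whenever no agent repeats an index. The other choices make up a fraction at most $2N^2/m$.

Changing one observation of an agent $a\in A$ changes the average by at most $2N/N_a$. The squares of these bounds sum to at most $16N^2/m$. The bounded-differences inequality \citep{mcdiarmid} gives, for real $\theta$,
\[
\E e^{\theta(\pi_{ij}-\pi_{i'j'})}\le\exp\bigl(2|\theta|N^2/m+2\theta^2N^2/m\bigr).
\]
By Jensen's inequality, we may replace $\pi_{i'j'}$ by its average over $(i',j')$, which is within $1/(wn)$ of $\Sigma_{\tau(i)\tau(j)}$. Hoeffding's lemma gives $\E[e^{\theta(G_{ij}-\pi_{ij})}\mid D]\le e^{\theta^2/(8T)}$. A Chernoff bound completes the proof.
\end{proof}

The proposition takes the place of Assumption~3 in \citet{seror}. The matrix $\Sigma$ is random, and we never need it to converge.

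\section{Identification}

\subsection{Finite-$N$ recovery}

Let $H=I-n^{-1}\one\one^\top$. Let $\widehat U$ contain $K-1$ leading orthonormal eigenvectors of $HGH$, and let the diagonal matrix $\widehat\Lambda$ contain their eigenvalues. \emph{Weighted} spectral clustering solves the $K$-means problem for the rows of $\widehat U\widehat\Lambda$. \emph{Unweighted} spectral clustering, as in \citet{seror}, uses the rows of $\widehat U$. Errors are counted up to relabelling. Constants may depend on $P$, the types, $N$ and $w$, but not on $n$, $m$, $T$ or $\tau$.

\begin{theorem}[Recovery from primitives]\label{thm:main}
Suppose the types are pairwise distinguishable and one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item The rule is sequential, and either $M=2$ or the criterion is WGARP. Both $P$ and $N\ge1$ are arbitrary.
\item The rule is sequential and $P$ is discrete. Both $M$ and $N\ge1$ are arbitrary.
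\item The rule is sequential, $m^N\ge n$, and for some $C_0$ and some $\beta>1/N$,
\begin{equation}\label{eq:tail}
\nu_\ell(\kappa_k\le x)\le C_0x^\beta\qquad(k\ne\ell,\ x>0).
\end{equation}
\item The rule is Houtman--Maks and $N\ge N_0$, where $N_0$ depends only on $P$, the types and $w$. Both $M$ and $P$ are arbitrary.
\end{enumerate}
Then for every $\delta>0$ there is $C$ such that, whenever $n,m,T\ge C$, with probability at least $1-\delta$ weighted spectral clustering misclassifies at most
\begin{equation}\label{eq:rate}
n\exp\bigl(-\min\{m,T\}/C\bigr)
\end{equation}
agents. In particular, every agent is classified correctly if also $m,T>C\log n$. In cases (c) and (d), the same holds for unweighted spectral clustering.
\end{theorem}

The proof is in Appendix~\ref{app:proofs}. In regular designs, distinguishability says only that different types generate different data, which any method requires. Condition~\eqref{eq:tail} can also be read off the demand functions.

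\begin{proposition}\label{prop:tail}
Let $P$ be supported on a convex body in $\R^M_{++}$, with a density there between two positive constants. Suppose the demands are Lipschitz on that body and $P(|x_k-x_\ell|\le x)=O(x^a)$ for $k\ne\ell$, where $0<a\le1$. Then \eqref{eq:tail} holds with $\beta=a/(M+1)$.
\end{proposition}

For such $P$, distinct Cobb--Douglas types satisfy the hypothesis with $a=1$, so case (c) applies when $N\ge M+2$ and $m^N\ge n$. The next result shows that only the constant in \eqref{eq:rate} can be improved in general.

\begin{proposition}[Optimality]\label{prop:lower}
Let two types be drawn independently with equal probabilities. Suppose $a=P(x_1=x_2)\in(0,1)$ and $N_i=m$ for all $i$. Put $r=\min\{m,NT\}$. If $na^r\to\infty$, then every classifier based on $G$ misclassifies at least $na^r/3$ agents with probability tending to one.
\end{proposition}

\begin{proof}
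At most $r$ of an agent's observations are ever sampled. With probability at least $a^r$, independently across agents, all of them lie where the two demands agree. Given all sampled observations and the randomness of the rule, the types of these agents are independent fair coins. Under either labelling, a fraction tending to one half of them is misclassified.
\end{proof}

A regular two-good design of this kind appears in the proof of the next theorem.

\subsection{The contrast-rank condition}

Say that the \emph{contrast-rank condition} holds if, for each $\delta>0$, there is $\gamma>0$ such that for all large $n,m$, with probability at least $1-\delta$,
\begin{equation}\label{eq:CRC}
z^\top\Sigma z\ge\gamma|z|^2\qquad\text{whenever }\one^\top z=0.\tag{CRC}
\end{equation}
When $\Sigma$ has a deterministic limit, this is the condition of \citet{seror}. Define the agreement matrix
\[
W_{k\ell}=P(x_k=x_\ell)^N.
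\]

\begin{theorem}[Primitive form of the contrast-rank condition]\label{thm:rank}
Let the design be regular and the types pairwise distinguishable.
\begin{enumerate}[label=(\roman*)]
\item In case (a), if $W$ is nonsingular, then \eqref{eq:CRC} holds and unweighted spectral clustering satisfies the conclusion of Theorem~\ref{thm:main}.
\item If $W$ is singular and types are i.i.d.\ with positive probabilities, then \eqref{eq:CRC} fails for every anonymous rule.
\item If $N\ge\lfloor\log_2K\rfloor$, then $W$ is nonsingular. For each smaller $N$, it is singular in some such design with two goods.
\end{enumerate}
\end{theorem}

Distinct Cobb--Douglas types have $W=I$. Part (i) thus proves, for large populations and panels, the condition that \citet{seror} checks numerically at $N=1$. Parts (ii) and (iii) give designs in which the condition fails although Theorem~\ref{thm:main} recovers every agent's type.

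\subsection{Many goods}

The restrictions in cases (a)--(c) cannot all be dropped, even when $N$ is large.

\begin{theorem}[Loss of separation]\label{thm:counter}
There are a finite $M$, a price distribution, two types with continuous, concave, strictly increasing utilities, and a sequence $n^{(j)}\to\infty$ with the following properties. The types are distinguishable under WGARP. Yet if types are i.i.d.\ with equal probabilities, the sequential GARP rule satisfies, for every fixed $N\ge1$,
\[
\Sigma\xrightarrow{\ p\ }4^{-N}\one\one^\top\qquad\text{along }n=n^{(j)},\text{ whenever }m/n\to\infty.
\]
\end{theorem}

Appendix~\ref{app:counter} gives the construction. Rare observations enter a block while they are harmless, and later close cycles between consumers of the same type. The weak axiom ignores these cycles, and under it the same two types are recovered exactly by Theorem~\ref{thm:main}(a).

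\begin{remark}\normalfont
One cannot always take $N_0=1$ in case (d). Take two goods, three equally frequent types, and six equally likely budgets that form three crossing pairs at widely separated income levels. In pair $j$, type $j$'s choice on the second budget is strictly affordable on the first, and her choice on the first is unaffordable on the second. The other two types make common choices with the reverse pattern. The only conflicts in that pair join type $j$'s second choice, of frequency $1/18$, to the others' first choice, of frequency $2/18$. At $N=1$, the Houtman--Maks rule therefore puts asymptotically $5/6$ of each type into one block and the rest into another. So $\Sigma$ tends to a constant matrix.
\end{remark}

\paragraph{Scope of the results.}
The constant in Theorem~\ref{thm:main} is not optimised and can be large. Theorem~\ref{thm:counter} excludes any fixed separation between types, but not recovery from a vanishing signal. Its design is not regular, and we have not minimised its number of goods. Outside cases (b) and (c), the sequential GARP rule remains unresolved for regular designs with $M\ge3$.

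\section{Conclusion}

With two goods, or under the weak axiom, the sequential co-typing kernel identifies all types that the criterion can distinguish. It does so at every subsample size and at an optimal exponential rate, with no oracle or rank assumption. Under GARP with many goods, the partition rule matters: a large fixed subsample always suffices for the Houtman--Maks rule, whereas the sequential rule can lose separation at every subsample size.

\begin{thebibliography}{99}
\bibitem[Banerjee and Murphy(2006)]{banerjee} Banerjee, S. and J. H. Murphy (2006). A simplified test for preference rationality of two-commodity choice. \emph{Experimental Economics} 9.
\bibitem[Chambers et~al.(2021)]{cel} Chambers, C. P., F. Echenique and N. S. Lambert (2021). Recovering preferences from finite data. \emph{Econometrica} 89.
\bibitem[Chen and Moitra(2019)]{chen} Chen, S. and A. Moitra (2019). Beyond the low-degree algorithm: mixtures of subcubes and their applications. \emph{STOC}; arXiv:1803.06521.
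\bibitem[Crawford and Pendakur(2013)]{crawford} Crawford, I. and K. Pendakur (2013). How many types are there? \emph{Economic Journal} 123.
\bibitem[Doliwa et~al.(2014)]{doliwa} Doliwa, T., G. Fan, H. U. Simon and S. Zilles (2014). Recursive teaching dimension, VC-dimension and sample compression. \emph{Journal of Machine Learning Research} 15.
\bibitem[Johnson(1974)]{johnson} Johnson, D. S. (1974). Worst case behavior of graph coloring algorithms. \emph{Proceedings of the Fifth Southeastern Conference on Combinatorics, Graph Theory and Computing}.
\bibitem[Lei and Rinaldo(2015)]{lei} Lei, J. and A. Rinaldo (2015). Consistency of spectral clustering in stochastic block models. \emph{Annals of Statistics} 43.
\bibitem[Mas-Colell(1978)]{mascolell} Mas-Colell, A. (1978). On revealed preference analysis. \emph{Review of Economic Studies} 45.
\bibitem[McDiarmid(1989)]{mcdiarmid} McDiarmid, C. (1989). On the method of bounded differences. In \emph{Surveys in Combinatorics}. Cambridge University Press.
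\bibitem[Seror(2026)]{seror} Seror, A. (2026). Measuring hidden consumer heterogeneity with revealed preferences. arXiv:2501.13721, version of June 2026.
\bibitem[Vandermeulen and Scott(2019)]{vs} Vandermeulen, R. A. and C. D. Scott (2019). An operator theoretic approach to nonparametric mixture models. \emph{Annals of Statistics} 47.
\bibitem[Veldt(2022)]{veldt} Veldt, N. (2022). Growing a random maximal independent set produces a 2-approximate vertex cover. arXiv preprint.
\end{thebibliography}

\appendix

\section{Proofs}\label{app:proofs}

\subsection*{The first block of the sequential rule}

Let $B_1$ be the first block of a draw, and let $\mathcal E_k$ be the event that the first $L$ agents in the order have type $k$. This event is independent of the panels and packets. Its probability is at least $(w/2)^L$ when $n\ge2L/w$, which we assume from now on. For any event $\mathcal A$, Markov's inequality applied to $\Pr(\mathcal A^c\mid\mathcal E_k,D)$ gives
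\begin{equation}\label{eq:transfer}
\Pr(\mathcal A^c\mid\mathcal E_k)\le\varepsilon
\quad\Longrightarrow\quad
\Pr\bigl[\Pr(\mathcal A\mid D)\ge\tfrac12(w/2)^L\bigr]\ge1-2\varepsilon.
\end{equation}
Let $U_k\supseteq I_k$ be the set of agents whose packets lie entirely on the graph of $x_k$.

\begin{lemma}[Retention]\label{lem:retain}
In cases (a)--(c) there are numbers $\varepsilon_L\to0$, independent of $n$ and $m$, such that $\E[|I_k\setminus B_1|\mid\mathcal E_k]\le\varepsilon_Ln$. In case (a) with a regular design, $\E[|B_1\triangle U_k|\mid\mathcal E_k]\le2\varepsilon_Ln$. In case (c), $\Pr(B_1\ne I_k\mid\mathcal E_k)\le\varepsilon_L$.
\end{lemma}

\begin{proof}
Condition throughout on $\mathcal E_k$. The first $L$ agents all enter $B_1$.

\emph{Case (a).} Join two agents by an edge if their packets contain conflicting observations. A block is consistent exactly when it contains no edge. Let $R$ be the set of agents whose packets contain an observation with $\kappa_k>0$. Then $R\cap U_k=\varnothing$. Almost surely every neighbour of $U_k$ is in $R$, because each sampled price has law $P$ and different agents' packets are independent.

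Call an agent \emph{alive} if she is not yet in the first block and has no neighbour in it. After the first $L$ agents, every member of $U_k$ is accepted or alive. Let $R_L$ be the set of members of $R$ who are then alive. The first sampled observations of the $L$ initial agents are independent draws from $\nu_k$. Hence
\[
\E|R_L|\le n\varepsilon_L,\qquad
\varepsilon_L:=N\max_\ell\int\one\{\kappa_k>0\}(1-\kappa_k)^L\,d\nu_\ell,
\]
and $\varepsilon_L\to0$ by dominated convergence.

Now fix the packets and the agents accepted so far. The next agent to be accepted is uniform among the $a$ alive agents, and she eliminates her alive neighbours. Let $e$ be the number of edges between alive members of $U_k$ and alive members of $R$. This step eliminates an expected $e/a$ members of $U_k$. It also eliminates an expected $e/a$ or more members of $R$. Summing over steps gives
\[
\E|U_k\setminus B_1|\le\E|R_L|\le n\varepsilon_L.
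\]
In a regular design, Lemma~\ref{lem:regular} puts every agent in $U_k\cup R$ almost surely. Then $B_1\setminus U_k\subseteq R_L$, which gives the second claim.

\emph{Case (b).} A packet whose observations are all already in the block is accepted. We may take $\varepsilon_L=N\sum_pP(\{p\})(1-P(\{p\}))^L$.

\emph{Case (c).} If $B_1\ne I_k$, the first accepted agent outside $I_k$ has no conflict with any of her type-$k$ predecessors. For each $t\ge L$, the expected number of agents outside $I_k$ with exactly $t$ such predecessors is at most $n/(n_k-L+1)\le2/w$.

Such an agent samples exactly $r$ distinct indices with probability at most $N^Nm^{r-N}$. Given this, the largest value $\kappa^*$ of $\kappa_k$ in her packet satisfies $\Pr(\kappa^*\le x)\le C_0^rx^{r\beta}$. She avoids conflict with probability at most $\E e^{-t\kappa^*}=O(t^{-r\beta})$. Since $t\le n\le m^N$, we have $m^{r-N}\le t^{r/N-1}$. Thus
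\[
\Pr(B_1\ne I_k)\le C'\sum_{t\ge L}\sum_{r=1}^Nt^{-1-r(\beta-1/N)},
\]
which tends to zero as $L\to\infty$.
\end{proof}

\subsection*{Proof of the recovery theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Steps 1 and 2 show that there is $\gamma>0$ such that, for large $n,m$, with probability at least $1-\delta/3$,
\begin{equation}\label{eq:gap}
\Sigma_{kk}+\Sigma_{\ell\ell}-2\Sigma_{k\ell}\ge\gamma\qquad(k\ne\ell).
\end{equation}

\emph{Step 1: separation for the sequential rule.} Fix $k\ne\ell$. Choose $r$ such that $r$ observations from each type are inconsistent with probability $\rho>0$. Among all choices of $r$ agents from $I_k$ and $r$ from $I_\ell$, let $Y$ be the fraction whose first sampled observations are inconsistent. Then $Y$ is independent of the order, with mean $\rho$ and variance $O(1/n)$. Each inconsistent choice has a member outside $B_1$, so
\[
Y\le r(1-f_k(B_1))+r(1-f_\ell(B_1)).
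\]
If $Y\ge\rho/2$ and $1-f_k(B_1)\le\rho/(8r)$, it follows that $f_k(B_1)-f_\ell(B_1)\ge\rho/(4r)$. By Lemma~\ref{lem:retain}, this has probability arbitrarily close to one given $\mathcal E_k$, once $L$ and then $n$ are large. Keep only the first block in \eqref{eq:Sigma}, apply \eqref{eq:transfer}, and take a union bound over pairs. This proves \eqref{eq:gap}.

In case (c), use the events $\{B_1=I_k\}$ in \eqref{eq:transfer} instead. They are disjoint, so $\Sigma\succeq\frac12(w/2)^LI$, which gives \eqref{eq:CRC}.

\emph{Step 2: separation for the Houtman--Maks rule.} Each block takes at least a fraction $1/K$ of the remaining agents, because every type is consistent. After $d=\lceil K\log(2/w)\rceil$ blocks, at most $wn/2$ agents remain. The first $d$ blocks thus contain at least half of each type, and Cauchy--Schwarz gives $\Sigma_{kk}\ge1/(4d)$.

For $k\ne\ell$, take $r$ and $\rho$ as in Step 1. The entry $\Sigma_{k\ell}$ is at most the average over $I_k\times I_\ell$ of the probability, given $D$, that the two packets are jointly consistent. This average has variance $O(1/n)$ and mean at most $(1-\rho)^{\lfloor N/r\rfloor}+N^2/m$. Choose $N_0$ so that the first term is below $1/(16Kd)$ for all pairs. With probability tending to one as $n,m\to\infty$, all off-diagonal entries are below $1/(8Kd)$. Diagonal dominance then gives $\Sigma\succeq I/(8d)$, and hence both \eqref{eq:gap} and \eqref{eq:CRC}.

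\emph{Step 3: row errors.} Put $\Pi^\star_{ij}=\Sigma_{\tau(i)\tau(j)}$ and $\Delta=G-\Pi^\star$, and let
\[
\epsilon_i^2=n^{-1}\sum_j\Delta_{ij}^2,\qquad\bar\epsilon^{\,2}=n^{-1}\sum_i\epsilon_i^2.
\]
Integrating the tail bound in Proposition~\ref{prop:approx} gives $\E\exp\{(|\Delta_{ij}|-b)_+^2/(4\sigma^2)\}\le3$ for $j\ne i$. Jensen's inequality over $j$, followed by Markov's inequality, yields
\begin{equation}\label{eq:rows}
\Pr(\epsilon_i\ge b+n^{-1/2}+x)\le3e^{-x^2/(4\sigma^2)}.
\end{equation}
In particular, $\E\bar\epsilon^{\,2}\to0$ as $\min\{n,m,T\}\to\infty$.

\emph{Step 4: the embedding.} Let $y_i$ be column $i$ of $n^{-1/2}\widehat U^\top HG$. Up to a common translation and scaling, these points are the rows of $\widehat U\widehat\Lambda$. Let $\mu_{\tau(i)}$ be column $i$ of $n^{-1/2}\widehat U^\top H\Pi^\star$. Then $|y_i-\mu_{\tau(i)}|\le\epsilon_i$.

The matrix $A=H\Pi^\star H$ has rank at most $K-1$. Weyl's inequality therefore gives
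\[
\|(I-\widehat U\widehat U^\top)A\|\le\lambda_K(HGH)+\|\Delta\|\le2\|\Delta\|\le2n\bar\epsilon.
\]
For $v=\one_{I_k}/n_k-\one_{I_\ell}/n_\ell$, we have $|v|^2\le2/(wn)$, and \eqref{eq:gap} gives $v^\top Av\ge\gamma$. If $\bar\epsilon\le\gamma w/8$, then
\[
|\mu_k-\mu_\ell|=n^{-1/2}|\widehat U^\top Av|
\ge n^{-1/2}\bigl(\gamma/|v|-2n\bar\epsilon|v|\bigr)\ge s:=\gamma\sqrt w/3.
\]

\emph{Step 5: clustering.} The optimal $K$-means cost is at most $n\bar\epsilon^{\,2}$. If $d_k$ is the distance from $\mu_k$ to the nearest fitted centre, the triangle inequality gives $n_kd_k^2\le4n\bar\epsilon^{\,2}$. When $\bar\epsilon\le s\sqrt w/8$, each $\mu_k$ thus has its own fitted centre within $s/4$. Every agent with $\epsilon_i<s/4$ is then classified correctly.

For large $n,m,T$, the conditions on $\bar\epsilon$ hold with probability at least $1-\delta/3$. By \eqref{eq:rows}, the expected number of agents with $\epsilon_i\ge s/4$ is at most $3ne^{-c\min\{m,T\}}$ for some $c>0$. Markov's inequality gives \eqref{eq:rate} after enlarging $C$.

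Finally, suppose \eqref{eq:CRC} holds. Testing $A$ on the vectors $\sum_kz_k\one_{I_k}/n_k$ with $\one^\top z=0$ shows that $\lambda_{K-1}(A)\ge\gamma wn$. For small $\bar\epsilon$, the diagonal of $\widehat\Lambda/n$ lies in $[\gamma w/2,1]$. Passing to the unweighted embedding applies the map $n\widehat\Lambda^{-1}$, which multiplies distances by factors between $1$ and $2/(\gamma w)$. The same argument then applies with different constants.
\end{proof}

\subsection*{Proof of the tail bound}

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
Fix $p$, and write $q=x_\ell(p)$ and $d=x_k(p)-q$. Let $\rho$ be the smaller of $|d|$ and the distance from $p$ to the boundary of the support, and suppose $\rho>0$. Decompose $d=d_\perp+\lambda q$ with $d_\perp\cdot q=0$. Since $p\cdot d=0$ and $p\cdot q=1$, we have $|\lambda|\le|p||d_\perp|$. So $|d_\perp|\ge c_0\rho$ for a constant $c_0>0$.

Consider $v=v_\perp-sq/|q|$, where $0<s<c_2\rho^2$ and $v_\perp$ lies in the ball in $q^\perp$ with centre $c_1\rho\,d_\perp/|d_\perp|$ and radius $c_1\rho/2$. Choose $c_1$ small and then $c_2$ much smaller. Then $p+v$ is in the support, $v\cdot q<0$, and
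\[
v\cdot x_k(p+v)\ge\bigl(c_0c_1/2-O(c_1^2+c_2)\bigr)\rho^2>0.
\]
As in Lemma~\ref{lem:regular}, the type-$k$ observation at $p+v$ conflicts with $(p,q)$. These vectors $v$ fill a volume of order $\rho^{M+1}$, so $\kappa_k(p,q)\ge c\rho^{M+1}$. The boundary strip of width $x$ has probability $O(x)$, so $P(\rho\le x)=O(x^a)$. The claim follows.
\end{proof}

\subsection*{Proof of the contrast-rank theorem}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Draw $N$ independent prices, and group together the types that make the same choices at all of them. Then
\begin{equation}\label{eq:W}
z^\top Wz=\E\sum_{\text{groups }\Gamma}\Bigl(\sum_{k\in\Gamma}z_k\Bigr)^2.
\end{equation}

\emph{Part (i).} Let $\lambda>0$ be the least eigenvalue of $W$. The fraction $f_\ell(U_k)$ has mean $W_{k\ell}+O(N^2/m)$ and variance $O(1/n)$. By Lemma~\ref{lem:retain}, given $\mathcal E_k$, the vector $f(B_1)$ is within $\lambda/(2\sqrt K)$ of row $k$ of $W$ with probability arbitrarily close to one, once $L$ and then $n,m$ are large. Apply \eqref{eq:transfer} to these $K$ events. Every unit vector $z$ has $|(Wz)_k|\ge\lambda/\sqrt K$ for some $k$. Hence, with the required probability, all unit vectors satisfy
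\[
z^\top\Sigma z\ge(w/2)^L\lambda^2/(8K).
\]
Steps 3--5 above give the clustering claim.

\emph{Part (ii).} Let $Wz=0$ with $z\ne0$. By \eqref{eq:W}, all group sums vanish almost surely. Thus $\one^\top z=0$ and $\sum_kz_k\nu_k^{\otimes N}=0$. Let $w_k$ be the type probabilities and put $\zeta_i=z_{\tau(i)}/w_{\tau(i)}$.

For $i\ne j$, the probability that $i,j$ share a block, given their packets, does not depend on their types. The law of a type-$k$ packet is within $N^2/m$ of $\nu_k^{\otimes N}$ in total variation. It follows that $\E[\zeta_i\zeta_j\pi_{ij}]=O(N^2/m)$. Now
\[
n^{-2}\sum_{i,j}\zeta_i\zeta_j\pi_{ij}=\tilde z^\top\Sigma\tilde z\ge0,\qquad\tilde z_k=z_kn_k/(nw_k).
\]
The mean of the left side tends to zero, and $\tilde z\to z$ in probability. So $z^\top\Sigma z\to0$ in probability.

\emph{Part (iii).} Let $z\ne0$, and start with the set of types for which $z_k\ne0$. While the set has two or more members, a new price splits it with positive probability. Retain a smallest part, which has at most half the members. After at most $\lfloor\log_2K\rfloor$ prices, a single type remains. With positive probability, some group therefore has a nonzero sum, and \eqref{eq:W} is positive.

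For sharpness, let $P$ have full support on $\R^2_{++}$, and put $u_0(q)=\sqrt{q_1}+\sqrt{q_2}$. Choose smooth functions $\phi_1,\dots,\phi_r$ with disjoint compact supports $O_j\subset\R^2_{++}$, such that each $\nabla\phi_j$ is somewhere not parallel to $\nabla u_0$. For small $\varepsilon>0$, the utilities
\[
u_\xi=u_0+\varepsilon\sum_j\xi_j\phi_j,\qquad\xi\in\{0,1\}^r,
\]
are strictly concave and strictly increasing. Their demands are continuous and are characterised by first-order conditions.

If the demand $x_0(p)$ of $u_0$ lies in no $O_j$, all types choose it. Suppose $x_0(p)\in O_j$. Types with $\xi_j=0$ still choose it. The demand of $u_0+\varepsilon\phi_j$ also lies in $O_j$, since otherwise it would satisfy the first-order conditions of $u_0$. All types with $\xi_j=1$ choose that bundle. The two bundles differ on an open set of prices, so the types are distinguishable.

Each price thus reveals at most one coordinate of $\xi$. If $r=N+1$, every group in \eqref{eq:W} is invariant under flipping some coordinate, so $z_\xi=(-1)^{\sum_j\xi_j}$ gives $z^\top Wz=0$. For $K>2^{N+1}$, add distinct Cobb--Douglas types with $z_k=0$. The case $r=1$ supplies the design for Proposition~\ref{prop:lower}.
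\end{proof}

\section{The Counterexample}\label{app:counter}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Since $m/n\to\infty$, with probability tending to one no agent repeats an index in a given draw. We may therefore treat the packets, in order of arrival, as i.i.d., each with a uniform type and $N$ independent budgets. We first build a directed graph on which the sequential rule fails, and then realise it by utility maximisation.

\emph{Step 1: the graph.} A vertex $\alpha\in V$ consists of a \emph{class} $v\in\{1,2,\dots\}$ and an address $(\omega_1,\omega_2,\dots)$. Here $\omega_j=(s_j,a_j)$ has a \emph{layer} $s_j\in\{1,\dots,h_j\}$ and a \emph{column} $a_j\in\{1,\dots,R_j\}$. Odd classes have colour 1 and even classes have colour 2. Addresses are uniform and independent of the class.

Classes come in consecutive pairs of equal positive mass. They are introduced in increasing order, finitely many at each stage $j=1,2,\dots$, with total mass at most $4^{-j}$ at stage $j$. Classes 1 and 2 are present from the start and carry the remaining mass. At stage $j$, classes from before that stage are \emph{old}. A \emph{cell} consists of the vertices of one old class with prescribed $\omega_1,\dots,\omega_{j-1}$. There are three kinds of arc.
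\begin{enumerate}[label=(A\arabic*)]
\item Within a class, $\alpha\to\alpha'$ if, at the first position where their addresses differ, the columns agree and $\alpha$ has the higher layer.
\item Each class has a possibly empty interval of earlier classes. Its vertices are joined in both directions to all vertices of the opposite colour in that interval.
\item A stage-$j$ class may have a \emph{target} $(Q,s)$, where $Q$ is a stage-$j$ cell of the opposite colour and $1\le s<h_j$. Its vertices then receive arcs from all vertices of $Q$ with $s_j\le s$, and send arcs to all vertices of $Q$ with $s_j>s$.
\end{enumerate}
Each colour is acyclic, because (A1) respects a lexicographic order. Between two distinct cells of a stage, the arcs in a given direction are either all present or all absent.

Vertices will index budgets. A type-$k$ observation is \emph{active} if its budget has colour $k$, and \emph{idle} otherwise. Step 5 arranges that, almost surely, a block satisfies GARP exactly when its active vertices form an acyclic set. The vertices of a block will always mean its active vertices.

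\emph{Step 2: an acyclicity test.} Fix a stage $j$. A \emph{clash} is a pair of vertices in one cell with the same $a_j$ and different $s_j$. We claim that:
\begin{quote}
$(*)$ A set of vertices from stages at most $j$ is acyclic if its old part is acyclic and it contains neither a clash nor an (A2) arc.
\end{quote}
Suppose there is a cycle. New vertices without a target have arcs only within their class, so they are not on it. Assign each new vertex with target $(Q,s)$ to the cell $Q$, at height $s+1/2$. Give each old vertex the height $s_j$. Arcs between different cells join old vertices. If the cycle visits several cells, choosing one old representative of each therefore gives a closed walk in the old part. If it visits only one, then height never decreases along it, and increases on (A3) arcs. The cycle then stays in one class. Both cases are impossible.

Call a block \emph{armed} if it contains a vertex with each stage-$j$ target. An armed block contains both colours. It cannot contain a clash, which would form a three-cycle through (A1) and (A3).

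\emph{Step 3: the construction of stage $j$.} Let $J$ be the number of cells, and put $A=jJ$ and $h=h_j=j^3A$. We keep a deterministic clock that counts packets. To \emph{introduce} a batch of classes, give them a common mass so small that they are unlikely to have appeared by the current clock time. Then advance the clock until the arrivals required from the batch are likely to have occurred. These events concern only the types and classes of arrivals. We choose the tolerances so that, for every $N\le j$, the failure probabilities of the stage sum to at most $2^{-j}$.

The stage has $h$ rounds. In each round, first introduce a pair of \emph{guard} classes. They have no targets, and each has all earlier classes as its interval. Wait until each has appeared actively. Let $B$ be the clock time, which also bounds the number of blocks.

Next, for each target $(Q,s)$, introduce a succession of \emph{ladders}. A ladder consists of $B$ pairs of classes. The interval of each class consists of the preceding pairs in its ladder, and the classes of colour opposite to $Q$ have target $(Q,s)$. Consider the first $2B$ packets in the ladder's time window that contain an active vertex from it. The ladder \emph{succeeds} if each of these packets has exactly one active vertex and they present the $2B$ classes in increasing order. For a long enough window, this has probability at least $\frac12(2^{-N}/B)^{2B}$. Windows are disjoint, so sufficiently many ladders make one success as likely as required.

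Let $t$ be the clock time after the last round. Put $R=R_j=j^3t^2$ and $n=n^{(j)}=AR$, and advance the clock to $n$. This completes the stage.

Fix $N$ and let $j\to\infty$. With probability tending to one, all the required arrivals occur, no class of this stage appears early, no later class appears by time $n$, and the first $Nt$ budgets have distinct columns $a_j$. We work on this event.

A successful ladder puts its $i$th pair into block $i$, for every $i\le B$. Indeed, by induction each earlier block rejects the pair through (A2), while block $i$ accepts it by $(*)$. Each round therefore arms the first $B$ blocks, including those that hold its guards. Armed blocks contain both colours, so they reject the guards of later rounds. By time $t$ there are thus, for each $k$, at least $h$ distinct armed blocks containing a colour-$k$ guard of this stage, and all blocks before them are armed. These $h$ blocks can contain no old vertex or guard of the opposite colour.

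\emph{Step 4: no block has many active vertices.} Call one of the first $n$ packets \emph{typical} if it arrives after time $t$, its budgets are old and have distinct columns $a_j$, and fewer than $h$ budgets in other packets share one of these columns. The expected fraction of packets that are not typical is at most
\[
t/n+2N4^{-j}+N^2/R+AN^2/h=o(1).
\]
For a typical type-$k$ packet, one of the $h$ blocks with a colour-$k$ guard shares no column with it. That block can accept it by $(*)$. Every typical packet therefore enters an armed block.

An armed block uses at most one layer in each cell and column. Its number of old vertices is thus at most $JR$ plus the number of pairs of sampled budgets with equal $\omega_j$. The first term is $n/j$. The second has mean at most $(nN)^2/(2Rh)=o(n)$. New vertices number $o_p(n)$ in total. Hence the largest number of active vertices in any block is $o_p(n)$.

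Packets with no active vertex all enter the first block. They form a fraction $2^{-N}+o_p(1)$ of each type. It follows that $\sum_Bf(B)f(B)^\top\to4^{-N}\one\one^\top$ in probability. The entries are bounded, so the same holds for $\Sigma$.

\emph{Step 5: prices and bundles.} For a vertex $\alpha$ of class $v$, set
\[
X(\alpha)=2^{-v}+2^{-v-3}\sum_j\epsilon_ja_j,\qquad
Y(\alpha)=4^{-v-3}\sum_j\gamma_js_j.
\]
Choose the positive numbers $\epsilon_1,\gamma_1,\epsilon_2,\gamma_2,\dots$ to decrease so fast that both sums are at most one and
\[
\sum_{i\ge j}\gamma_ih_i<\epsilon_j^2/4,\qquad
\sum_{i>j}\gamma_ih_i<\gamma_j/2,\qquad
\Bigl(\sum_{i>j}\epsilon_iR_i\Bigr)^2<\gamma_j/2.
\]
For vertices of the same colour, define
\[
F(\alpha,\alpha')=Y(\alpha')-Y(\alpha)+(X(\alpha')-X(\alpha))^2.
\]
The square dominates if the classes differ, or if the columns differ at the first differing position. Otherwise the difference in $Y$ dominates. For distinct vertices, $F$ is therefore negative on arcs and positive on non-arcs.

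Using nested intervals with gaps, choose a Borel injection $Z:V\to(0,1)$ that orders vertices lexicographically by $(v,s_1,a_1,s_2,\dots)$. Among vertices of the opposite colour, the out-neighbours of $\alpha$ in earlier classes are cut out by at most two disjoint intervals of $Z$-values, with endpoints in $[0,1]\setminus Z(V)$. Let $\phi_\alpha$ be the monic polynomial with these endpoints as roots, or $1$ if there are none. Define $\psi_\alpha$ in the same way for in-neighbours in earlier classes. For vertices of opposite colours, put
\[
F(\alpha,\alpha')=\phi_\alpha(Z(\alpha'))\,\psi_{\alpha'}(Z(\alpha)).
\]
At most one factor is negative and neither is zero. Again $F$ is negative on arcs and positive on non-arcs.

Let $\Lambda=1+\sup|F|$. Define $F^\circ(\alpha,\alpha')=(Z(\alpha)-Z(\alpha'))^2$ for equal colours, and $F^\circ=\Lambda$ for opposite colours. Both $F$ and $F^\circ$ vanish on the diagonal. Both are finite sums of products of a bounded function of $\alpha$ and a bounded function of $\alpha'$. Thus, for some $d$, there are bounded maps $e,g,g^\circ:V\to\R^d$ with $F=e(\alpha)\cdot g(\alpha')$ and $F^\circ=e(\alpha)\cdot g^\circ(\alpha')$. Take $c$ more than twice the bound on their coordinates. With $M=2d$, set
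\[
p_\alpha=\frac{(c\one+e(\alpha),\,c\one-e(\alpha))}{2dc^2},\qquad
q_\alpha=(c\one+g(\alpha),\,c\one-g(\alpha)),
\]
and define $q^\circ_\alpha$ from $g^\circ$ in the same way. Then
\[
dc^2(p_\alpha\cdot q_{\alpha'}-1)=F(\alpha,\alpha'),\qquad
dc^2(p_\alpha\cdot q^\circ_{\alpha'}-1)=F^\circ(\alpha,\alpha').
\]
The idle bundle $q_\alpha^\circ$ is affordable only at the budget indexed by $\alpha$. In particular, $\alpha\mapsto p_\alpha$ is injective. Let $P$ be the law of $p_\alpha$. Put $x_k(p_\alpha)=q_\alpha$ if $\alpha$ has colour $k$, and $x_k(p_\alpha)=q^\circ_\alpha$ otherwise.

Sampled budgets are almost surely distinct, so idle observations receive no arcs from other observations. Active observations reproduce the graph with strict arcs. This is the property promised in Step 1. The (A2) arcs make the types distinguishable under WGARP.

\emph{Step 6: utilities.} Put $V_k(\alpha)=Y(\alpha)$ on colour $k$, and $V_k(\alpha)=\Lambda$ on the other colour. Since $0\le Y\le1$, the definitions of $F$ and $F^\circ$ give, in each of the four colour combinations, the Afriat inequality
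\[
V_k(\alpha')\le V_k(\alpha)+dc^2\bigl(p_\alpha\cdot x_k(p_{\alpha'})-1\bigr).
\]
Define $u_k(q)=\inf_\alpha\{V_k(\alpha)+dc^2(p_\alpha\cdot q-1)\}$. Prices are bounded above and away from zero, so $u_k$ is concave, Lipschitz and strictly increasing. It equals $V_k(\alpha)$ at $x_k(p_\alpha)$ and is at most $V_k(\alpha)$ throughout that budget set. Hence $x_k$ maximises $u_k$.
\end{proof}

\end{document}
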